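# Label-setting for stochastic shortest paths: an exact criterion, and algorithms faster than sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspard and Vladimirsky gave a sufficient condition under which Dijkstra's method solves an opportunistically stochastic shortest path problem, in O(n log n) time. We improve both the hypothesis and the running time. For an arbitrary stochastic shortest path network with positive costs, we give a necessary and sufficient condition for Dijkstra's or Dial's method to be correct for all exit costs. Under this condition, and with bounded out-degree, we compute the exact value function in O(n√(log n log log n)) time. On grids and bounded-degree planar networks the time is O(n). In particular, the fast marching equations can be solved exactly in worst-case linear time, for any speed function.

## 1. Introduction

### 1.1 Setting

We use the standing assumptions of [GV]. The nodes are $X=\{0,\dots,n\}$, and $0$ is the target. Each $i\ne0$ has a compact action set $A_i$. An action $a\in A_i$ has a positive, lower semicontinuous cost $C(i,a)$ and a continuous transition law $p(i,a)$ on $X\setminus\{i\}$. Some stationary policy reaches the target almost surely. Put

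$$T_i(W)=\min_{a\in A_i}\{C(i,a)+p(i,a)\cdot W\},\qquad T_0\equiv\infty,$$

with the convention $0\cdot\infty=0$.

An *exit cost* is a vector $q\in(\mathbb R\cup\{\infty\})^X$ with $q_0<\infty$. The traveller may stop at $i$ and pay $q_i$. By [BT], the value function $U^q$ is the unique finite solution of
$$U_i=\min\{q_i,T_i(U)\}.$$
The usual problem has $q_0=0$ and $q_i=\infty$ otherwise. Other choices of $q$ represent additional targets or boundary data.

Write $W|_J$ for the vector equal to $W$ on $J$ and $\infty$ elsewhere. A label-setting method keeps a set $J$ of accepted nodes, initially empty. Their labels are frozen, and every other node has label $V_i=\min\{q_i,T_i(V|_J)\}$.

- *Dijkstra's method* repeatedly accepts a node of least finite label.
- *Dial's method of width* $\delta>0$ repeatedly accepts all nodes in the lowest occupied bucket $[m\delta,(m+1)\delta)$.

For an action with law $\xi=p(i,a)$ and a node $r$ with $0<\xi_r<1$, let $\gamma_r$ be $\xi$ conditioned on avoiding $r$. If $\xi_r=1$, any term with the factor $1-\xi_r$ is read as zero.

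### 1.2 Best previous results

**Criteria.** Bertsekas [B] showed that Dijkstra's method works if the value strictly decreases along every transition of some optimal policy. Conditions checkable in advance were found for eikonal schemes by Tsitsiklis [T] and Sethian [S], and for multimode problems by Vladimirsky [V].

Gaspard and Vladimirsky [GV] consider *opportunistically stochastic* problems, in which every possible successor can also be reached by a deterministic action. Let $\check C_i$ be the lower convex envelope of the cost at $i$, as a function of the transition law. An action is *useful* if it gives an extreme point of the epigraph of $\check C_i$. Their main theorem assumes that all useful actions satisfy

$$C(i,a)\ge(1-\xi_r)\,\check C_i(\gamma_r)+\xi_r\delta\qquad\text{whenever }\xi_r>0. \tag{GV}$$

It concludes that Bertsekas's condition holds, so Dijkstra's method applies, and that Dial's method applies if $\delta>0$. As they note, (GV) is not necessary. Their sharpness theorem constructs a different network.

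Abstract conditions go back to Knuth [K]. Sanada, Montacute, Phalakarn and Hasuo [SMPH] give a necessary and sufficient condition on the rule for accumulating weights. It characterizes types of problems, rather than individual stochastic networks.

**Running time.** With bounded degrees and unit-cost local updates, the best general exact bound I know is $O(n\log n)$. Dial's method is linear if $\delta>0$ and the values span $O(n)$ buckets, but the standard four-neighbour eikonal stencil has $\delta=0$. The linear-time method of [YBS] is approximate. In November 2026, Mirebeau and Mouheb [MM] still give $O(n\log n)$ for causal schemes, and describe the guarantees for linear-time eikonal solvers as partial.

More is known for *deterministic* shortest paths. Planar graphs take $O(n)$ time [HKRS]. For sparse digraphs, the successive bounds are $O(n\log^{2/3}n)$ [DMMSY], $O(n\sqrt{\log n\log\log n})$ [DMSY], and $O(n\sqrt{\log n}(\log\log n)^{1/4})$ [GZ]. These theorems do not cover values that depend on several successors at once.

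### 1.3 New results

A *route* $\pi$ assigns to each node either an action or "stop", in such a way that the transitions of positive probability form an acyclic digraph. The target always stops. Started at $i$, a route has an expected running cost $c_i(\pi)$ and a law $\nu_i(\pi)$ of its stopping node. Define the *steering cost*

$$D_i(\gamma)=\inf\Big\{\sum_m\lambda_mc_i(\pi_m):\ \sum_m\lambda_m\nu_i(\pi_m)=\gamma\Big\},$$

where the infimum is over finite convex combinations of routes. Routes with a single action show that $D_i\le\check C_i$. A route is *optimal for* $q$ if its choice at each node attains the minimum in the equation for $U^q$.

**Theorem 1 (exact criterion).** For any network as in §1.1 and any $\delta\ge0$, the following are equivalent.

(a) Every action satisfies
$$C(i,a)\ge(1-\xi_r)\,D_i(\gamma_r)+\xi_r\delta\qquad\text{whenever }\xi_r>0. \tag{1}$$

(b) For every $q$, some optimal route has $U^q_i\ge U^q_j+\delta$ on all its transitions $i\to j$.

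(c) For every $q$, Dijkstra's method (if $\delta=0$) or Dial's method of width $\delta$ (if $\delta>0$) returns $U^q$.

It suffices to check (1) on useful actions.

Thus (GV) implies (a), and no deterministic actions are required. The criterion does not involve $q$. Any explicit routes give an upper bound on $D_i$, and hence a sufficient test. Condition (GV) is the test using one-step routes.

The criterion also determines when reweighting by a potential, as in A* or Johnson's algorithm, makes Dial's method valid. Give each possible transition $i\to r$ the length

$$w_{ir}=\inf_{a:\ \xi_r>0}\frac{C(i,a)-(1-\xi_r)D_i(\gamma_r)}{\xi_r}.$$

Condition (a) says that all $w_{ir}\ge\delta$. For $\phi\in\mathbb R^X$, let $C^\phi(i,a)=C(i,a)+p(i,a)\cdot\phi-\phi_i$. With exit cost $q-\phi$, this reweighted problem has value $U^q-\phi$.

**Corollary 2.** Let $\delta>0$. The following are equivalent.

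- For some $\phi$, the costs $C^\phi$ are positive and Dial's method of width $\delta$ solves the reweighted problem for all exit costs.
- All $w_{ir}$ are finite, and every directed cycle has mean length at least $\delta$.

**Example.** Node 2 can move to node 0 or node 1 at cost 1. Node 1 can move to 2 at cost 1, move to 0 at cost $H>2$, or pay $c\in(0,1]$ for a fair coin toss between 0 and 2.

Condition (GV) requires $c\ge H/2$, so it always fails. Steering from 1 to 2 costs $1$, and steering from 1 to 0 costs $c+\frac12$. Hence $w_{12}=c-\frac12$, $w_{10}=2c-1$ and $w_{20}=w_{21}=1$. Dijkstra's method is therefore correct for all $q$ exactly when $c\ge\frac12$. The only cycle has positive length, so Corollary 2 applies for every $c$.

We state the algorithms more generally. Consider a system $U_i=G_i(U)$, $1\le i\le n$, over $\mathbb R\cup\{\infty\}$. Each $G_i$ is nondecreasing and depends only on coordinates in a set $\Gamma(i)\not\ni i$ of bounded size. We say that $i$ *reads* the nodes of $\Gamma(i)$. The *dependency graph* joins $i$ to these nodes.

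Call a solution $U$ *ordered* if the nodes can be listed by nondecreasing $U$ so that $U_i=G_i(U|_{J_i})$, where $J_i$ is the set of nodes listed before $i$. The list is not given to the algorithm. Evaluating a $G_i$, comparing two reals, and word operations have unit cost.

**Theorem 3 (faster than sorting).** If the system has an ordered solution, it can be computed exactly and deterministically in time

1. $O(n)$, if the nodes form a box in $\mathbb Z^d$ with $d$ fixed and stencils of bounded radius, or if the dependency graph is planar of bounded degree;
2. $O(n\sqrt{\log n\log\log n})$ in general.

The constants do not depend on the numerical data.

To apply this to §1.1, take $G_i=\min\{q_i,T_i\}$, substituting $q_0$ for the target's value. Under Theorem 1(b), $U^q$ is ordered: break ties by listing the route's successors first. So Theorem 3 covers every bounded-out-degree problem satisfying (GV) or (1), including the case $\delta=0$. It also covers any single such instance satisfying Bertsekas's condition.

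Sethian's upwind scheme is covered too. Its update is monotone, and is unchanged when neighbouring values at least as large as the result are replaced by $\infty$.

Part 1 is optimal and adapts the scheduling idea of [HKRS]. Part 2 adapts the recursion of [DMMSY] and the clustering of [DMSY]. We show that these ideas need neither additive costs nor a shortest-path tree. For deterministic shortest paths, part 2 does not improve on [GZ].

## 2. The exact criterion

Call $W\in\mathbb R^X$ a *subsolution* if $W_i\le T_i(W)$ for all $i$. Every $U^q$ is a subsolution. An action at $i$ is *tight* for $W$ if $W_i=C(i,a)+p(i,a)\cdot W$. For a subsolution, telescoping along a route gives

$$W_i\le c_i(\pi)+\nu_i(\pi)\cdot W, \tag{2}$$

with equality exactly when all actions used with positive probability are tight. In particular, $D_i(\gamma)\ge W_i-\gamma\cdot W$.

The routes form a compact set, since containing a cycle is an open condition. On this set $\nu_i$ is continuous and $c_i$ is lower semicontinuous. By Carathéodory's theorem, the infimum defining $D_i$ is attained when finite, and $D_i$ is convex and lower semicontinuous. Convex duality gives

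$$D_i(\gamma)=\sup_{q\in\mathbb R^X}\Big\{\min_\pi\,[c_i(\pi)+\nu_i(\pi)\cdot q]-\gamma\cdot q\Big\}. \tag{3}$$

### Proof of Theorem 1

**(a) ⇒ (b).** Let $U=U^q$, let $a$ be tight at $i$, and let $\xi_r>0$. Following the computation in [GV],

$$\begin{aligned}U_i=C(i,a)+\xi\cdot U&\ge(1-\xi_r)\,[D_i(\gamma_r)+\gamma_r\cdot U]+\xi_r(U_r+\delta)\\&\ge(1-\xi_r)U_i+\xi_r(U_r+\delta).\end{aligned} \tag{4}$$

Hence $U_i\ge U_r+\delta$. If $\delta>0$, any optimal choices form a route, and we are done.

If $\delta=0$, we must avoid cycles among tied nodes. Build the route one node at a time. Let $J$ be the set already treated, and let $Q$ be the set of untreated nodes of least value. We need a node of $Q$ at which stopping is optimal or some tight action is supported in $J$.

Suppose stopping is optimal nowhere in $Q$. Then each node of $Q$ has a tight action, and all such actions are supported in $J\cup Q$. Choose $i\in Q$ and a tight action at $i$ with as few successors in $Q$ as possible. Suppose it has a successor $r\in Q$.

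Since $U_r=U_i$ and $C>0$, we have $\xi_r<1$. Equality holds throughout (4), so $D_i(\gamma_r)=U_i-\gamma_r\cdot U$. Take a route of positive weight in a mixture attaining $D_i(\gamma_r)$. Started at $i$, it uses only tight actions, by (2). It stops only in $\operatorname{supp}\xi\setminus\{r\}$, so it does not stop at $i$.

Among the nodes of $Q$ where this route acts with positive probability, take the last in topological order. Its action is tight. Its successors in $Q$ are stopping nodes, so they lie in $\operatorname{supp}\xi\setminus\{r\}$. This contradicts minimality. The chosen action is therefore supported in $J$.

**(b) ⇒ (a).** By (b), the inner minimum in (3) is at most $U^q_i$. Since $q\ge U^q$, (2) and (3) give

$$D_i(\gamma)=\sup\{W_i-\gamma\cdot W:\ W\text{ a subsolution}\}. \tag{5}$$

Fix a subsolution $W$ and a node $i\neq0$. Set $q_i=W_i$ and $q_j=\min\{W_j,W_i-\delta\}$ for $j\ne i$. Let $U=U^q$.

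Suppose $U_i<W_i$. The route in (b), started at $i$, then stops only at nodes $j\ne i$ with
$$q_j=U_j\le U_i-\delta<W_i-\delta.$$
At these nodes $q_j=W_j$. Thus $U_i=c_i(\pi)+\nu_i(\pi)\cdot W\ge W_i$, a contradiction.

So $U_i=W_i$. For every action at $i$ and every successor $r$,
$$W_i\le T_i(U)\le T_i(q)\le C(i,a)+\sum_{j\ne r}\xi_jW_j+\xi_r(W_i-\delta).$$
That is, $C(i,a)\ge(1-\xi_r)(W_i-\gamma_r\cdot W)+\xi_r\delta$. Take the supremum over $W$ and use (5).

**(b) ⇒ (c).** Labels are always at least $U=U^q$. Assume the accepted labels are correct, and let $\lambda$ be the least value of an unaccepted node. By acyclicity, some unaccepted node of value $\lambda$ has all its route successors accepted. Its label is $\lambda$, so Dijkstra's next choice is correct.

Any node in Dial's next bucket has value less than $\lambda+\delta$. Its route successors have value less than $\lambda$, so they are accepted. Its label is therefore correct.

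**(c) ⇒ (b).** Replace $q$ by $\min\{q,U+\varepsilon\}$ for a small $\varepsilon>0$. This changes neither $U$ nor the optimal choices, and the label of each $i$ now always lies in $[U_i,U_i+\varepsilon]$. By (c), when $i$ is accepted, either stopping is optimal there or some tight action is supported on nodes accepted earlier.

For $\delta=0$, take $\varepsilon$ smaller than every positive gap between values. Nodes are then accepted in nondecreasing order of $U$, which gives (b).

For $\delta>0$, fix $i$. Choose $2\varepsilon<\delta$ so that no value lies in $(U_i-\delta,\,U_i-\delta+2\varepsilon)$. Adding a constant to $q$ adds it to $U$, so we may assume that $[U_i-\delta+2\varepsilon,\,U_i+2\varepsilon)$ is a bucket. Node $i$ occupies this bucket from the start. Every node $j$ accepted earlier lies in a lower bucket, so $U_j\le U_i-\delta$. This gives the required choice at each $i$.

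**Useful actions.** The right side of (1) is convex in $\xi$. Indeed, its first term is the positively homogeneous extension of $D_i$, evaluated at $\xi$ with coordinate $r$ set to zero. For $\xi_r=0$, the inequality holds automatically because $D_i\le\check C_i$. Every pair $(p(i,a),C(i,a))$ lies on or above a convex combination of useful pairs, so (1) extends from useful actions to all actions. ∎

For $\delta>0$, the proof of (a) ⇒ (b) uses only the right side of (5). With finitely many actions and rational data, (a) can therefore be decided in polynomial time by linear programming.

### Proof of Corollary 2

Reweighting adds $\gamma\cdot\phi-\phi_i$ to $D_i(\gamma)$, and hence adds $\phi_r-\phi_i$ to $w_{ir}$. The difference constraints $w_{ir}+\phi_r-\phi_i\ge\delta$ are solvable exactly under the stated condition on the lengths. By Theorem 1, it remains to show that a solution $\phi$ has $C^\phi>0$.

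Let $U$ be the value of the original problem with exit cost $q=\phi$. By (4) with $w_{ir}$ in place of $\delta$, the function $U-\phi$ drops by at least $\delta$ along every transition of a tight action. A node minimizing $U-\phi$ thus has no tight action, so $U=\phi$ there. Since $U\le\phi$, we get $U=\phi$ everywhere. So $\phi$ is a subsolution with no tight action, which means $C^\phi>0$. ∎

## 3. Updating in any order

We now prepare for Theorem 3.

**Degrees.** In part 2, supply the readers of each node through a binary tree of copy nodes, each equal to its parent. List the copies just after their original. The enlarged system has $O(n)$ nodes and an ordered solution. So in both parts we may assume that the dependency graph has maximum degree $\Delta=O(1)$.

**Ties.** A label of node $j$ will be a triple $V_j=(v_j,d_j,j)$ with $d_j\in\mathbb N$, ordered lexicographically. All triples with first coordinate $\infty$ are identified with $\infty$. Finite labels of different nodes are then distinct. Define

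$$F_i(V)=\min_{J\subseteq\Gamma(i)}\ \max\Big(\{(G_i(v|_J),0,i)\}\cup\{(v_j,d_j+1,i):j\in J\}\Big).$$

This map is monotone and takes constant time to evaluate. Let $V^{<\lambda}$ be $V$ with all entries $\ge\lambda$ replaced by $\infty$. A minimizing $J$ contains only labels below the result, so

$$F_i(V)=\lambda<\infty\quad\Longrightarrow\quad F_i(V^{<\lambda})=\lambda. \tag{6}$$

Start with $V\equiv\infty$. The *key* of $i$ is $K_i=F_i(V)$. Node $i$ is *active* if $K_i<V_i$. To *fire* an active node is to set $V_i:=K_i$. The counters $d_j$ are bounded by the number of firings.

**Lemma 4.** The map $F$ has a fixed point $\hat U$ whose first coordinates are $U$. Call $i$ *final* if $V_i=\hat U_i$. Along any sequence of firings:

(i) Labels and keys never increase, and $\hat U\le K\le V$.

(ii) If firing $j$ changes $K_i$, the new $K_i$ exceeds the new $V_j$.

(iii) If $i$ is not final, but every $j\in\Gamma(i)$ with $\hat U_j<\hat U_i$ is final, then $i$ is active and $K_i=\hat U_i$.

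*Proof.* Monotonicity shows that labels and keys never increase and that $K\le V$.

For (ii), let $V$ and $V'$ be the old and new labels. If $\lambda=F_i(V')\le V'_j$, then $V'^{<\lambda}\ge V$. By (6), $\lambda\ge F_i(V)$, so the key has not changed.

If we always fire the active node of least key, then by (ii) the fired labels increase. Each node therefore fires at most once, and we reach a fixed point $\hat U$. Every firing preserves $V\ge\hat U$, which proves (i).

Firings also preserve $v\ge U$, since the first coordinate of $F_i(V)$ is at least $G_i(v)$. Conversely, take $J=J_i\cap\Gamma(i)$ and use induction along the list. This shows that the first coordinate of $\hat U_i$ is at most $U_i$.

In (iii), $V\le\hat U^{<\hat U_i}$ on $\Gamma(i)$. So (6) gives $K_i\le\hat U_i<V_i$. ∎

Let $\mu(R)$ be the least key of an active node in $R$, or $\infty$ if there is none. Write $\mu$ for this minimum over all nodes. By (ii), and by (iii) applied to the nonfinal node of least $\hat U$,

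$$\mu\text{ never decreases, and every node with }\hat U_i<\mu\text{ is final.} \tag{7}$$

It therefore suffices to fire nodes, in any order, until none is active.

## 4. Linear time: proof of Theorem 3, part 1

For a set $R$, let $\partial R$ be the set of nodes outside $R$ that are read by nodes of $R$. We use nested partitions $\mathcal P_0,\dots,\mathcal P_h$ into *regions*, from singletons up to the whole node set. Each level-$\ell$ region is a union of at most $b=O(1)$ *children* of level $\ell-1$. We require

$$\sum_{R\in\mathcal P_\ell}(1+|\partial R|)=O(n4^{-\ell})\qquad(0\le\ell\le h). \tag{8}$$

### 4.1 Constructing the partitions

For a box, use aligned cubes of side $4^\ell$, stopping when one cube covers the box. There are $O(n4^{-\ell})$ regions. Only $O(n4^{-\ell})$ nodes lie within the stencil radius of a cutting hyperplane, so (8) holds.

For a planar graph, treat each connected component separately. Goodrich [Go] computes in linear time a recursive decomposition with the following property. Each piece $Y$ above a constant size is split into a separator of size $O(\sqrt{|Y|})$ and two mutually nonadjacent pieces of size at most $2|Y|/3$.

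Split the separators and the small pieces by repeated halving. Let $\mathcal P_\ell$ consist of the maximal sets of size at most $16^\ell$ in the resulting tree. Sizes decrease geometrically down the tree, so $b=O(1)$.

Except at the lowest $O(1)$ levels, an edge between regions touches the separator of a piece with $|Y|>16^\ell$. The number of such edges is at most a constant times
$$\sum_{|Y|>16^\ell}\sqrt{|Y|}=\sum_v\ \sum_{Y\ni v,\ |Y|>16^\ell}|Y|^{-1/2}=O(n4^{-\ell}).$$
By connectivity, the number of regions exceeds the number of these edges by at most one. This gives (8).

### 4.2 The algorithm

Call Visit on the top region until no node is active.

> **Visit**$(R)$. If $R$ has level 0, fire its node. Otherwise do the following twice: if $R$ contains an active node, call Visit on the child $R'$ with least $\mu(R')$.

Each region stores $\mu(R)$, and recomputes it when a call on it returns. After firing $j$, we recompute the key of each reader $i$ of $j$. We then update, bottom-up, the regions containing $i$ but not $j$. Stored values are thus correct for all regions with no running call.

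Let $m(j)$ be the number of levels at which $j$ lies in some $\partial R$. Firing $j$ costs $O(1+m(j))$, and all other work is $O(1)$ per call. These levels form an initial segment, so (8) gives

$$\#\{j:m(j)>\ell\}=O(n4^{-\ell}). \tag{9}$$

### 4.3 Analysis

Let $\tau(R)$ be the least $\hat U_j$ over nonfinal $j\in\partial R$, or $\infty$ if there is none. During a call on $R$, $\tau(R)$ is constant, and $\mu(R)$ is nondecreasing by Lemma 4(ii).

A call on $R$ is *safe* if $\mu(R)<\tau(R)$ on entry. A safe call is *good* if this still holds on return, and *critical* otherwise. All top-level calls are safe.

**Claim A.** *A good call makes exactly two subcalls, and both are safe.*

Throughout a good call, $\mu(R)<\tau(R)$, so $R$ contains an active node. Its level is therefore positive, and it makes two subcalls.

Consider the start of a subcall on $R'$. Let $i$ be the nonfinal node of $R\cup\partial R$ with least $\hat U_i$. Then $\hat U_i\le\mu(R)<\tau(R)$, so $i\in R$. By Lemma 4(iii), $i$ is active with key $\hat U_i$. Hence $\hat U_i=\mu(R)=\mu(R')$ and $i\in R'$.

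Every nonfinal node of $\partial R'$ lies in $R\cup\partial R$ and differs from $i$. It therefore has larger $\hat U$, so $\mu(R')<\tau(R')$.

**Claim B.** *There are at most $1+|\partial R|$ critical calls on $R$.*

Suppose a critical call has $\tau(R)=\tau_0$. On return, $\mu(R)\ge\tau_0$. This inequality persists by Lemma 4(ii). While it holds, firings in $R$ have labels at least $\tau_0$. A node $j\in\partial R$ that fires later was nonfinal during the call, so its label is at least $\hat U_j\ge\tau_0$. Other firings do not affect keys in $R$.

Every later safe call on $R$ thus has $\tau(R)>\tau_0$. Since $\tau(R)$ takes at most $1+|\partial R|$ values, the claim follows.

**Total cost.** Cut each branch of the recursion at its first critical call. By Claim A, what remains is a forest of full binary trees with critical leaves. The total work is therefore at most a constant times the work inside critical calls.

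A level-$\ell$ call contains $O(2^\ell)$ calls and firings. Put $m(R)=\max_{j\in R}m(j)$. By Claim B, the total work is at most a constant times

$$\sum_\ell2^\ell\sum_{R\in\mathcal P_\ell}(1+|\partial R|)(1+m(R)). \tag{10}$$

Fix an integer $g$ with $4^g\ge4b$. We have
$$m(R)\le g\ell+\sum_{j\in R}(m(j)-g\ell)^+,\qquad 1+|\partial R|=O(b^\ell).$$
By (9), $\sum_j(m(j)-g\ell)^+=O(n4^{-g\ell})$. The inner sum in (10) is thus
$$O\big((1+\ell)n4^{-\ell}+b^\ell n4^{-g\ell}\big)=O\big((1+\ell)n4^{-\ell}\big).$$
So (10) is $O\big(n\sum_\ell(1+\ell)2^{-\ell}\big)=O(n)$. ∎

## 5. General graphs: proof of Theorem 3, part 2

Assume $n$ is large, and set
$$L=\lceil\log_2n\rceil,\quad t=\lceil\sqrt{L\log L}\,\rceil,\quad k=\lceil t/\log L\rceil,\quad h=\lceil L/t\rceil,\quad N_\ell=2^{(\ell+1)t}.$$
Then $(\Delta+1)k\le L$, $h+1\le L$ and $2^t\ge L^4$.

We use the following queue [DMMSY, Lemma 3.3]. It has a parameter $M$ and receives at most $N$ items, with distinct priorities below a bound $B$. It supports three operations, with these amortized costs.

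- *Insert* an item, in time $O(\max\{1,\log(N/M)\})$.
- *Prepend* $s$ items, all smaller than those present, in time $O(s\max\{1,\log(s/M)\})$.
- *Pull* the $M$ smallest items (all of them if there are fewer), in constant time per item. This also returns a bound $B'$ that exceeds the pulled priorities and is at most every remaining one. If nothing remains, $B'=B$.

A *ticket* is a pair $(\lambda,i)$, created when $i$ is active with key $\lambda$. It is *live* while $i$ stays active with that key, and *dead* forever afterwards. Each node remembers its latest ticket. The operation Issue$(Y,B)$ creates a ticket for each active node that reads a node of $Y$, has key below $B$, and has no live ticket.

### 5.1 The procedure

Solve$(\ell,B,S)$ has the following specification.

- The input $S$ is nonempty and consists of one live ticket for each active node with key below $B$. It satisfies $|S|\le N_\ell/L^3$.
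- The call fires nodes and creates tickets only at keys below $B$.
- It returns the set $Y$ of nodes whose labels it lowered. It also returns a set $E$ consisting of one live ticket for each node now active with key below $B$.

The call is *full* if $E=\emptyset$, and *partial* otherwise. On return, let $Z$ be the set of nodes in $Y$ whose labels are below all keys in $E$. By (7), these nodes became final during the call. For a full call, $Z=Y$, and this set contains every node that was nonfinal on entry and has $\hat U_i<B$.

**Level 0.** Using a binary heap, repeatedly fire the active node of least key below $B$. Stop when there is none, or after $N_0$ firings. Run Issue$(Y,B)$, and let $E$ be the live tickets among $S$ and the new ones. By Lemma 4(ii), the fired nodes are distinct and $Z=Y$.

**Level $\ell\ge1$.** There are three steps.

*Step 1: probe.* Initially no node is marked. For each node $x$ of $S$ in turn, if $x$ is still active and unmarked, run the following probe.

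Start with $H=\{x\}$. Repeatedly fire the node of least key in $H$ that this probe has not yet fired. Add to $H$ every node whose key this firing lowers to a value below $B$. After each firing, test the following.

- If $|H|\ge k$ or $H$ contains a marked node, the probe *succeeds*. Undo its firings and mark all of $H$.
- Otherwise, if all of $H$ has been fired, the probe *fails*. Keep its firings.

Undone firings are disregarded in the definitions of $Y$ and of live tickets.

*Step 2: group.* Each $H$ is connected, so each component of the graph induced by the marked nodes has at least $k$ nodes. Partition the marked nodes into connected *clusters* of sizes between $k$ and $(\Delta+1)k$. This takes linear time: in a rooted spanning tree, repeatedly cut off a lowest subtree with at least $k$ nodes, and add the remainder to the last subtree cut. Then clear the marks.

For each cluster, sort its live tickets from $S$ into a list. Insert the nonempty lists into a new queue with bound $B$ and $M=\lfloor N_{\ell-1}/L^4\rfloor$. The priority of a list is its least key.

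*Step 3: recurse.* Repeat the following while the queue is nonempty and the sets $Z$ of the subcalls so far have total size less than $N_\ell$.

1. Pull some lists and a bound $B'$. Remove from these lists all tickets below $B'$. Discard the dead ones, and call the rest $S'$. Reinsert each nonempty remaining list.
2. If $S'\ne\emptyset$, compute $(Y',E')=\text{Solve}(\ell-1,B',S')$. Prepend the tickets of $E'$ as singleton lists. Run Issue$(Y',B)$ and insert the new tickets as singleton lists.

Finally, return $Y$ and the live tickets left in the queue.

### 5.2 Correctness

By Lemma 4(ii), a probe fires in increasing order and never reactivates a node it has fired. A failed probe therefore leaves all of $H$ inactive. It lowers no other key to a value below $B$, and its set $H$ contains no marked node. So after Step 1, every active node with key below $B$ is marked and has a live ticket in $S$.

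This establishes the invariant of Step 3: *every active node with key below $B$ has a live ticket in the queue.*

Given the invariant, $S'$ is a valid input, since $|S'|\le M(\Delta+1)k\le N_{\ell-1}/L^3$. All priorities left in the queue are at least $B'$, so the Prepend is legal.

After the subcall, consider an active node with key below $B$. If its key is below $B'$, it has a ticket in $E'$. If its key is at least $B'$ and unchanged, its ticket is still in the queue. Otherwise it reads a node of $Y'$, and Issue gives it a new ticket. The invariant and the specification follow.

Write $Z(\alpha)$ and $Y(\alpha)$ for the sets of a call $\alpha$. By (7), $Z(\beta)\subseteq Z(\alpha)$ for each subcall $\beta$ of $\alpha$. Calls at the same level have disjoint sets $Z$, because a node becomes final only once. Hence

$$\sum_\alpha|Z(\alpha)|\le(h+1)n. \tag{11}$$

A partial call has $|Z|\ge N_\ell$. A full call has $|Z|\ge|S|\ge1$. Each iteration of Step 3 thus discards a ticket or makes some node final, so the procedure terminates.

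Create tickets for the initially active nodes, if there are any, and call Solve at level $h$ with $B=\infty$. Since $N_h\ge nL^4$, the input is valid and the call is full. It ends with $V=\hat U$.

### 5.3 Size bounds

**Lemma 5.** For a call at level $\ell$:

(i) Both $|S|$ and the number of nodes it marks are at most $|Z|$.

(ii) $|Y\setminus Z|\le\ell|Z|/L^2$ and $|Y|\le4N_\ell$.

(iii) At most $2\Delta|Z|$ tickets are created during the call, including its descendants.

*Proof.* (i) Each node in question was at some moment active with key below $B$, possibly within a probe. It was therefore nonfinal on entry and has $\hat U_i<B$. In a full call, it belongs to $Z$. In a partial call, $S$ and all the probe sets together contain at most
$$(k+\Delta)|S|\le N_\ell/L^2\le|Z|/L^2$$
nodes.

(ii) Use induction on $\ell$; both bounds hold at level 0. The set $Y$ is the union of the failed probe sets and the subcalls' sets $Y(\beta)$. For a full call, $Y=Z$. For a partial call,
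$$|Y\setminus Z|\le\frac{|Z|}{L^2}+\sum_\beta\frac{(\ell-1)|Z(\beta)|}{L^2}\le\frac{\ell|Z|}{L^2}.$$
In particular, $|Y|\le2|Z|$. The stopping rule gives $\sum_\beta|Z(\beta)|\le N_\ell+4N_{\ell-1}$. Hence
$$|Y|\le N_\ell/L^2+2N_\ell+8N_{\ell-1}\le4N_\ell.$$

(iii) A ticket for $i$ is created by Issue$(Y(\beta),\cdot)$ for some call $\beta$, where $i$ reads some $j\in Y(\beta)$. By (ii), the sets $Y(\beta)\setminus Z(\beta)$ of the call and its descendants have total size at most $(h+1)h|Z|/L^2\le|Z|$. So the case $j\notin Z(\beta)$ accounts for at most $\Delta|Z|$ tickets.

If $j\in Z(\beta)$, charge the ticket to the pair $(i,j)$. Suppose this Issue is executed by the call $\alpha$. The calls whose sets $Z$ contain $j$ form a chain. Any later Issue that could charge $(i,j)$ therefore occurs just after $\alpha$ or one of its ancestors returns.

At that moment $K_i$ is still below the returning call's bound. By the specification, $i$ already has a live ticket if it is active. So each pair is charged at most once, and there are at most $\Delta|Z|$ pairs. ∎

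### 5.4 Running time

By Lemma 5, there are $O(n)$ tickets in total, and every call has $|E|=O(|Z|)$. The queue of a level-$\ell$ call receives $O(|Z|)=O(N_\ell)$ items. This count includes reinsertions, because each reinsertion follows the removal of a ticket of $S$ from its list.

An Insert therefore costs $O(t)$. A prepended batch has size $O(N_{\ell-1})$, so it costs $O(\log L)$ per ticket.

Three kinds of work each cost $O(nt)$ in total:

- Level-0 calls cost $O(t|Z|)$ each.
- A failed probe costs $O(k\log k)=O(t)$ and kills the ticket of its starting node.
- Inserting a newly issued ticket costs $O(t)$.

Apart from reinsertions, the remaining work of a call is $O(|Z|\log L)$, excluding its subcalls:

- A successful probe costs $O(|H|\log k)$. Its set $H$ contains at least one newly marked node and at most $\Delta$ previously marked nodes. By Lemma 5(i), these probes and the sorting cost $O(|Z|\log L)$.
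- There are at most $|Z|/k$ clusters, and inserting their lists costs $O(|Z|t/k)=O(|Z|\log L)$.
- Prepends cost $O(|Z|\log L)$.
- Pulls, scans of the sets $Y'$, and forming the output cost $O(|Z|)$.

It remains to count reinsertions. Each follows a pull of a cluster's list in some call $\alpha$. Every such pull removes at least one ticket, and falls into one of three cases.

*Case 1: all removed tickets are dead.* They are discarded, so there are $O(n)$ such pulls.

*Case 2: a live ticket goes to a subcall $\beta$, and $\alpha$ or $\beta$ is partial.* Charge the pull to that ticket in the input of the partial call. A partial call has $|S|\le|Z|/L^3$, so by (11) there are $O(n)$ such pulls.

*Case 3: a live ticket goes to $\beta$, and both calls are full.* The cluster then lies in $Z(\alpha)$ and meets $Z(\beta)$. Say that $\alpha$ *splits* an edge if both ends lie in $Z(\alpha)$, but no subcall's set $Z$ contains both. An edge can be split only by the deepest call whose set $Z$ contains both ends, so it is split at most once.

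A cluster with $s$ pulls of this kind meets $s$ disjoint sets $Z(\beta)$. It is connected, so it contains at least $s-1$ edges split by $\alpha$. The clusters of a call are disjoint. The total number of these pulls is thus at most the number of edges plus the total number of clusters. By (11), this is $O(n+nh/k)$.

Each reinsertion costs $O(t)$. Adding all contributions and using (11), the running time is
$$O(nt+nh\log L)=O\big(n\sqrt{\log n\log\log n}\big).\qquad∎$$
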